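# Linear spectral statistics without a model: limit laws and a universal jackknife

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\operatorname{tr}f(S)$ for the sample covariance matrix $S$ of i.i.d. vectors, assuming only moment bounds of order $4+\varepsilon$. The coordinates may be arbitrarily dependent, the population covariance may be unbounded, and the Marchenko–Pastur law may fail. We determine the form of every limit law and give a necessary and sufficient condition for asymptotic normality. We construct an explicit estimator of the sampling distribution that is consistent whenever the statistic is asymptotically normal. In all other cases, no estimator is consistent under all contiguous perturbations of the population.

## 1. Introduction and results

Let $x_1,\dots,x_n$ be i.i.d. with law $P=P_n$ on $\mathbb R^p$, where $p=p(n)$. Put
$$\Sigma=\mathbb E\,xx^\top,\qquad S=\frac1n\sum_i x_ix_i^\top,\qquad L=\operatorname{tr}f(S),\qquad \sigma^2=\operatorname{Var}L .$$

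### Previous results

When $p\asymp n$, the known central limit theorems for $L$ assume a structure on $P$. They cover independent components [1, 2, 3], elliptical laws [4], scale mixtures [5], and a class of unconditional isotropic laws [6].

The most general result I know is due to Yin and Zhou [7]. It assumes bounded $\|\Sigma\|$, a stability condition on the fourth cumulant tensor, moment inequalities of all orders for quadratic forms, and confinement of the spectrum. It stays within the Marchenko–Pastur class, and its mean and variance involve the unknown cumulant tensor. They also give an example with a Poisson limit.

The ordinary bootstrap fails in this regime [8]. Consistent bootstraps are known for independent components (Lopes, Blandino and Aue [9]) and for elliptical laws with concentrated radius (Wang and Lopes [10]). Dette and Rohde [11] treat independent components with Gaussian fourth moment, given a representative subset of coordinates. Wang and Lopes ask whether a consistent bootstrap exists in a model that unifies independent component and elliptical models. We show that no model is needed.

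### Setting

Our only standing assumption is that, for fixed $q>4$ and $K$,
$$\|\langle u,x\rangle\|_{L^q}\le K\big(\|\langle u,x\rangle\|_{L^2}+|u|\big)\quad(u\in\mathbb R^p),\qquad \big\||x|\big\|_{L^q}\le K\sqrt n. \tag{A}$$
This holds whenever $p=O(n)$ and the one-dimensional marginals have bounded $q$-th moments. It also allows strong factors, mixtures, and multivariate $t$ laws with more than four degrees of freedom.

Let $\Omega=\mathbb C\setminus(-\infty,0]$ and $\kappa(z)=(1+|z|)/\cos(\frac12\arg z)$. A fixed real function $f$ on $[0,\infty)$ is *admissible* if
$$f(\lambda)=\int_\Omega\log(1+z\lambda)\,\mu(dz)$$
for a complex measure $\mu$ with $\int\kappa^k\,d|\mu|<\infty$ for every $k$.

For every $\varphi\in C_c^\infty(\mathbb R)$, the function $\varphi-\varphi(0)$ is admissible. To see this, write $\varphi'(\lambda)=\pi^{-1}\int\bar\partial\psi(\zeta)(\lambda-\zeta)^{-1}d^2\zeta$, where $\psi$ is a compactly supported almost analytic extension. Then integrate in $\lambda$ and put $z=-1/\zeta$. If the spectrum lies in a fixed compact set with probability tending to one, a cutoff reduces any function that is smooth near that set to this case.

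The first two Hoeffding kernels of $L$ are
$$g(x)=\mathbb E[L\mid x_1=x]-\mathbb EL,$$
$$h(x,x')=n\big(\mathbb E[L\mid x_1=x,x_2=x']-g(x)-g(x')-\mathbb EL\big).$$
We view $h$ as an operator on $L^2(P)$ and consider the condition
$$\|h\|_{op}+(n\mathbb Eg^4)^{1/4}=o(1+\sigma). \tag{G}$$
Point masses count as Gaussian laws.

### Limit laws

**Theorem 1.** Assume (A), and let $f$ be admissible and of bounded variation.

(a) If $\sigma\to\infty$, then (G) holds and $(L-\mathbb EL)/\sigma\Rightarrow N(0,1)$.

(b) If $\sigma$ is bounded, every subsequential limit of $L-\mathbb EL$ has the form
$$Y+\sum_k\Big(\alpha_k\xi_k+\frac{\lambda_k}2(\xi_k^2-1)\Big).$$
Here the $\xi_k$ are i.i.d. standard normal, $Y$ is infinitely divisible and independent of them, and $\sum(\alpha_k^2+\lambda_k^2)<\infty$. The $\lambda_k$ are the nonzero limits of the eigenvalues of $h$.

(c) All subsequential limits of $(L-\mathbb EL)/(1+\sigma)$ are Gaussian if and only if (G) holds.

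The chi-square terms do occur, even for sub-Gaussian vectors with $\Sigma$ a multiple of the identity (Section 3).

### The estimator

For a finite family $I$ of vectors, let $S_I=n^{-1}\sum_{x\in I}xx^\top$ and $L(I)=\operatorname{tr}f(S_I)$. Write $X$ for the sample, and set
$$\Delta_i=L(X)-L(X-x_i),$$
$$\Delta_{ij}=L(X)-L(X-x_i)-L(X-x_j)+L(X-x_i-x_j)\quad(i\ne j),\qquad \Delta_{ii}=0 .$$
With $\Pi_n$ the $n\times n$ centering matrix and $\bar\Delta$ the average of the $\Delta_i$, define
$$\hat J_1=\sum_i(\Delta_i-\bar\Delta)^2,\qquad \hat J_2=\tfrac12\operatorname{tr}\big(\Pi_n(\Delta_{ij})\Pi_n\big)^2 .$$
These estimate the first two terms of the iterated jackknife expansion of the variance [12, 13]. In high dimensions the remaining terms are not negligible, but we show that they can be summed.

Let $\Gamma=(x_i^\top x_j/n)$ be the Gram matrix and $R^z=(1+z\Gamma)^{-1}$. Define $\hat H=\hat H(z,w)$ by
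$$\hat H_{ij}=\frac{R^z_{ij}R^w_{ij}}{R^z_{jj}R^w_{jj}}\quad(i\ne j),\qquad \hat H_{ii}=0,$$
and put
$$\hat C(z,w)=2\int_0^1t^2\Big[\operatorname{tr}\big((1+(1-t)\hat H)^{-1}\hat H\big)^3\Big]_n\,dt .$$
Here $[\cdot]_n$ is the projection onto the complex disc of radius $\log n$. When this clipping is inactive,
$$\hat C=2\operatorname{tr}\log(1+\hat H)+\operatorname{tr}\hat H^2 .$$
Our estimator is
$$\hat V=\hat J_1-\hat J_2+\operatorname{Re}\iint\hat C(z,w)\,\mu(dz)\mu(dw). \tag{1}$$
It does not estimate $\Sigma$, its spectrum, or any cumulant.

**Theorem 2.** Assume (A) and (G), with $f$ admissible. Then
$$\mathbb E|\hat V-\sigma^2|=o(1+\sigma^2).$$
If also $\liminf\sigma>0$, then the Kolmogorov distance between the law of $L-\mathbb EL$ and $N(0,\hat V_+)$ tends to zero in probability.

**Theorem 3.** Assume (A), let $f$ be admissible and of bounded variation, and suppose (G) fails. Then along a subsequence there are laws $P_n'$ with $\frac13\le dP'_n/dP_n\le3$ such that:

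- $(P_n')^{\otimes n}$ is contiguous to $P_n^{\otimes n}$;
- $L-\mathbb E_PL$ converges in law under both, and the two limits have different variances.

Consequently no estimator of the law of $L$, with any deterministic centering, is consistent in Lévy distance under both $P_n$ and $P'_n$.

The laws $P_n'$ satisfy (A) with constant $3K$. So (1) works whenever any method works in a locally uniform way. This parallels Mammen's theorem for sums of independent variables [14].

### Marchenko–Pastur centering

Let $y=(\Sigma+1)^{-1/2}x$ and $Q(M)=y^\top My-\mathbb E\,y^\top My$. Consider
$$\sup_{\|M\|\le1}n\,\mathbb P(|Q(M)|>\varepsilon n)\to0\quad\text{for all }\varepsilon>0, \tag{Q1}$$
$$\sup_{\|M\|\le1}\mathbb E|Q(M)|^2\le Kn\quad\text{and}\quad\|\Sigma\|\le K. \tag{Q2}$$
Let $F_n$ be the Marchenko–Pastur law determined by $p/n$ and the spectrum of $\Sigma$.

Let $\hat V(z)$ be formula (1) for $\mu=\delta_z$, without the real part. Let $\hat\psi(z)=\log\big(n\operatorname{tr}(R^z)^2/(\operatorname{tr}R^z)^2\big)$ if the argument of the logarithm has real part at least $\frac14$, and $\hat\psi(z)=0$ otherwise. Put
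$$\hat d=\tfrac12\operatorname{Re}\int\big(\hat\psi(z)-\hat V(z)\big)\,\mu(dz).$$

**Theorem 4.** Assume (A) and (Q1).

(a) Condition (G) holds for every admissible $f$ of bounded variation.

(b) Assume also (Q2). Then for every admissible $f$, condition (G) holds, $\sigma=O(1)$, and
$$\mathbb E\Big|\hat d-\Big(\mathbb EL-p\int f\,dF_n\Big)\Big|\to0 .$$
Hence the Lévy distance between the law of $L-p\int f\,dF_n$ and $N(\hat d,\hat V_+)$ tends to zero in probability.

Condition (Q1) is a quantitative form of the Bai–Zhou condition for the Marchenko–Pastur law [15]. For $p=O(n)$ it holds for every isotropic log-concave vector, by the thin-shell estimate [16] applied to projections.

Both (Q1) and (Q2) hold if $\|\Sigma\|=O(1)$ and $\sup_{\|M\|\le1}\|Q(M)\|_{L^{2+\varepsilon}}=O(\sqrt n)$. This covers the models of [9] and [10] simultaneously. So drawing from $N(\hat d,\hat V_+)$ gives the unified procedure asked for in [10]. Joint laws of several statistics follow by polarization and the Cramér–Wold device.

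We need $4+\varepsilon$ moments, whereas four suffice for independent components. We do not treat extreme eigenvalues.

## 2. Estimates for differences

Without loss of generality $4<q\le8$. Put $r=q/2>2$, $L^z(I)=\operatorname{tr}\log(1+zS_I)$, and $D_xF(I)=F(I+x)-F(I)$.

A *background* is a family of $n-O(1)$ independent points with law $P$. The norm $\|\cdot\|_s$ is the $L^s$ norm in the free variables $x,x',\dots$ under $P$, with the background held fixed. The norm $\|\cdot\|_{L^s}$ averages over everything. Kernels are identified with operators on $L^2(P)$, so their $\|\cdot\|_2$ norm is the Hilbert–Schmidt norm.

Write $\kappa$ for $\kappa(z)$, or for $\kappa(z)\kappa(w)$ when two spectral parameters occur. We write

- $U\preceq\alpha$ if $\|U\|_{L^k}\le C_k\kappa^{C_k}\alpha$ for every $k$;
- $U\ll\alpha$ if $\|U\|_{L^k}\le C_k\kappa^{C_k}n^{-\delta_k}\alpha$ for every $k$, with $\delta_k>0$.

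If $U\preceq\alpha$, then by Hölder's inequality it suffices to check $U\ll\alpha$ for one $k$. Integration against $\mu$ transfers such bounds from $L^z$ to $L$.

**Lemma 1.** Let $\Lambda_I=1+\|(\Sigma+1)^{1/2}(S_I+1)^{-1}(\Sigma+1)^{1/2}\|$. For a background $I$, we have $\mathbb P(\Lambda_I>C)\le Ce^{-n/C}$ and $\Lambda_I\preceq1$.

*Proof.* We use the small-ball method [17]. Let $\mathcal U=\{u:u^\top\Sigma u=1,\ |u|\le\varepsilon\}$, where $\varepsilon\le1$. By (A) and the Paley–Zygmund inequality, $\mathbb E\min(1,|\langle u,x\rangle|)\ge4c_0>0$ on $\mathcal U$.

By symmetrization and contraction, the expected uniform deviation of the corresponding empirical means is at most $C\varepsilon(\operatorname{tr}\Sigma/n)^{1/2}$. This is at most $c_0$ for a small constant $\varepsilon$. By the bounded differences inequality, all these empirical means are at least $2c_0$ outside an exponentially unlikely event.

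Then $u^\top S_Iu\ge c_0^2$ on $\mathcal U$, so $\Sigma\le c_0^{-2}S_I+\varepsilon^{-2}$. This proves the tail bound. The moment bound follows because $\Lambda_I\le2+K^2n$ always. ∎

Define
$$G_I=z(1+zS_I)^{-1},\qquad a_I(x,x')=\frac{x^\top G_Ix'}n,\qquad b_I(x)=\frac1{1+a_I(x,x)} .$$
Let $\mathcal S_z$ be the convex cone generated by $1$ and $z$. For $u,u'$ in this cone, or in its conjugate, $|u+u'|\ge\cos(\frac12\arg z)(|u|+|u'|)$. Hence $z/(1+z\lambda)$ lies in $\mathcal S_z$ and has modulus at most $\kappa/(1+\lambda)$.

It follows that $a_I(x,x)\in\mathcal S_z$ and $|b_I|\le\kappa$. Moreover, the derivatives of $\log(1+u)$ on $\mathcal S_z$ are bounded by constants times powers of $\kappa$.

Put $\tilde G_I=(\Sigma+1)^{1/2}G_I(\Sigma+1)^{1/2}$. Then $a_I(x,x')=y^\top\tilde G_Iy'/n$ and $\|\tilde G_I\|\le\kappa\Lambda_I$. Since $\Lambda_{I+u}\le\Lambda_I$, **every bound derived from $\Lambda_I$ alone also holds for $I+u$, uniformly in $u$.** By (A), $\|v^\top y\|_q\le C|v|$ for $v\in\mathbb C^p$, and $\||y|\|_q\le K\sqrt n$. Therefore
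$$\|a_I\|_q\preceq n^{-1/2}. \tag{2}$$

The Sherman–Morrison formula gives $\tilde G_{I+u}=\tilde G_I-vv^\top$ for some $v=v(u)\in\mathbb C^p$. Both matrices have norm at most $\kappa\Lambda_I$, so $|v|^2\le2\kappa\Lambda_I$. Thus
$$(a_I-a_{I+u})(x,x')=b_I(u)a_I(x,u)a_I(u,x')=\frac{(v^\top y)(v^\top y')}n,\qquad\sup_u|v|\preceq1. \tag{3}$$

We have $D_xL^z(I)=\log(1+a_I(x,x))$. Define
$$B_I(x,x')=nD_xD_{x'}L(I),\qquad T_I(x,x',x'')=D_xD_{x'}D_{x''}L(I),$$
and define $B^z_I,T^z_I$ likewise from $L^z$. By (3),
$$\sup_{x'}\|B^z_I(\cdot,x')\|_r\preceq1,\qquad\sup_u\|b_{I+u}-b_I\|_r\preceq n^{-1}. \tag{4}$$
Finally, $\|\int\phi\,yy^\top dP\|\le C\|\phi\|_2$ by Cauchy–Schwarz. Hence
$$\sup_{\|\phi\|_2\le1}\Big\|\int\phi(u)\,a_I(x,u)a_I(u,x')\,P(du)\Big\|_q\preceq n^{-3/2}. \tag{5}$$

For three points $x_1,x_2,x_3$, abbreviate $a_{ij}=a_I(x_i,x_j)$ and $b_i=b_I(x_i)$. Put
$$s_{ij}=s_I(x_i,x_j)=b_ib_ja_{ij}^2,\qquad c=c_I^z=b_1b_2b_3\,a_{12}a_{23}a_{31}.$$
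For a symmetric kernel in three variables, $\|\cdot\|_{op}$ is its norm as an operator $L^2(P)\to L^2(P^{\otimes2})$.

**Lemma 2.**

(a) $\|B_I^z+ns_I\|_2\ll1$ and $\sup_u\|B^z_{I+u}-B^z_I\|_2\ll1$.

(b) $\|c\|_2\preceq n^{-3/2}$, $\|c\|_{op}\preceq n^{-2}$, and $\|T^z_I-2c\|_2\ll n^{-3/2}$.

*Proof.* (a) By (3),
$$n^{-1}B^z_I(x_1,x_2)=\log(1+a_{11}-b_2a_{12}^2)-\log(1+a_{11}).$$
This is at most $\kappa^2|a_{12}|^2$ in modulus. Taylor's formula on $\mathcal S_z$ gives
$$|n^{-1}B_I^z+s_{12}|\le C\kappa^C\min(|a_{12}|^2,|a_{12}|^4)\le C\kappa^C|a_{12}|^r .$$
By (2), $\|B^z_I+ns_I\|_2\preceq n^{1-r/2}$.

Adding a point changes $na_I^2$ by $\preceq n^{-1/2}$ in $L^r$. It changes the bounded function $b_I$ by $\ll1$ in every $L^s$ with $s<\infty$. Since $r>2$, Hölder's inequality gives the second claim.

(b) By (3), the $L^q(dx_3)$ norm of $|b_1|^{1/2}a_{13}$ is $\preceq n^{-1/2}$, uniformly in $x_1$. Hence, uniformly in $x_1,x_2$,
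$$\|c(x_1,x_2,\cdot)\|_2\le C(\kappa\Lambda_I)^C|a_{12}|/n .$$
In the same way $\|s_{12}s_{13}\|_2\preceq n^{-2}$. This and (2) give the first bound. The second follows from (2) and (5).

For the third, the determinant lemma gives
$$e^{T_I^z}=\frac{1-s_{12}-s_{13}-s_{23}+2c}{(1-s_{12})(1-s_{13})(1-s_{23})}.$$
Let $\eta=n^{-1/4}/(10\kappa)$. Where $|a_{ij}|\le\eta$ for all $i\neq j$, the bound at the start of (a) shows that $|T_I^z|<1$. So $T_I^z$ is the principal logarithm of the right side, and
$$|T^z_I-2c|\le C\big(n^{-1/2}|c|+|s_{12}s_{13}|+|s_{12}s_{23}|+|s_{13}s_{23}|\big).$$
This has $L^2$ norm $\preceq n^{-2}$.

The set $\{|a_{12}|>\eta\}$ has measure $\preceq n^{-q/4}$. By (4), applied to $I$ and $I+x_2$, we have $\|T^z_I(x_1,x_2,\cdot)\|_2\preceq n^{-1}$ uniformly. The integral of $|T_I^z|^2$ over this set is therefore $\preceq n^{-2-q/4}$. The integral of $|c|^2$ over it is $\preceq n^{-2}\eta^{2-q}n^{-q/2}$. Both are $\ll n^{-3}$ because $q>4$. The other two pairs are symmetric. ∎

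The next lemma replaces all structural assumptions. The kernel $na_I^2$ need not concentrate pointwise, but it concentrates as an operator.

**Lemma 3.** Let $I,I'$ be backgrounds, possibly sharing points, and let $N(x,x')=n\,a_I^z(x,x')\,a^w_{I'}(x,x')$. Then $\|N\|_r\preceq1$, and
$$\|N-\mathbb EN\|_{op}\ll1,\qquad\|b_I-\mathbb Eb_I\|_s\ll1\ \ (s<\infty),\qquad\|B_I-\mathbb EB_I\|_{op}\ll1 .$$

*Proof.* The first bound follows from (2).

By (3), adding a point to $I$ changes $N$ by $-n^{-1}\Phi\tilde G^w_{I'}\Phi^\top$, where $\Phi:\mathbb C^p\to L^2(P)$ is given by $(\Phi\xi)(x)=(v^\top y)(\xi^\top y)$. We have $\|\Phi\|_{op}\preceq1$ and $\|\Phi\|_{HS}\preceq\sqrt n$. So the change has operator norm $\preceq n^{-1}$ and Hilbert–Schmidt norm $\preceq n^{-1/2}$. Its Schatten $S_4$ norm is therefore $\preceq n^{-3/4}$. The same holds for adding a point to $I'$, or to both.

The space $S_4$ is 2-uniformly smooth [18]. Hence martingale differences in it satisfy $\mathbb E\|\sum d_j\|^2\le C\sum\mathbb E\|d_j\|^2$ [19]. Revealing the at most $2n$ points one at a time gives
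$$\mathbb E\|N-\mathbb EN\|_{S_4}^2\preceq n\cdot n^{-3/2}=n^{-1/2}.$$

By the Efron–Stein inequality and (4), $\mathbb E\|b_I-\mathbb Eb_I\|_2^2\preceq n^{-1}$. Since $|b_I|\le\kappa$, the claim for $b_I$ follows.

Finally, take $I'=I$ and $w=z$. By Lemma 2(a) and Hölder's inequality, $B^z_I$ differs by $\ll1$ in operator norm from the deterministic operator $-(\mathbb Eb_I)(\mathbb EN)(\mathbb Eb_I)$. Integrate over $z$. ∎

## 3. Proofs of Theorems 1 and 3

Let $\mathbb E_i$ integrate out $x_i$, let $\partial_i=1-\mathbb E_i$, and let $\Pi$ be the projection of $L^2(P)$ onto centered functions. With $I=X-x_1-x_2$,
$$n\,\partial_1\partial_2L=(\Pi B_I\Pi)(x_1,x_2),\qquad h=\Pi(\mathbb EB_I)\Pi .$$
By (4), $\sup_{x'}\|h(\cdot,x')\|_r=O(1)$.

Let $\sigma_j^2$ be the variance of the $j$-th Hoeffding component of $L$. Then
$$J_1:=n\mathbb E(\partial_1L)^2=\sum_jj\sigma_j^2,\qquad J_2:=\tbinom n2\mathbb E(\partial_1\partial_2L)^2=\sum_j\tbinom j2\sigma_j^2=O(1). \tag{6}$$
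In particular $\sigma^2=n\mathbb Eg^2+O(1)$ and $J_1=\sigma^2+O(1)$.

The following lemma is in the spirit of Chatterjee's second-order Poincaré inequalities [20].

**Lemma 4.** Let $F=F_n$ be real symmetric statistics of $X$. Let $\Theta(x_1,x_2)=n\partial_1\partial_2F$, viewed as a kernel depending on $x_3,\dots,x_n$. Put
$$M_s=\sup_{x'}\|\Theta(\cdot,x')\|_s,\qquad\rho^4=\mathbb E\|\Theta\|_{op}^4 .$$
Suppose $\operatorname{Var}F\le C_0$, $\mathbb EM_2^4\le C_0$ and $\mathbb EM_r^4=O(1)$.

(a) $\operatorname{Var}\big(n\mathbb E_1(\partial_1F)^2\big)\le C(\rho^2+n^{-1})$.

(b) Suppose $\mathbb E[F\mid x_1]=0$. Then $\|\partial_1F\|_{L^r}=O(n^{-1/2})$. Moreover, for fixed real $s$ and real functions $\gamma=\gamma_n$ with $n\mathbb E\gamma^2\le C_0$,
$$\Big|\mathbb Ee^{isF+i\sum\gamma(x_k)}-e^{-s^2\operatorname{Var}F/2}\,\mathbb Ee^{i\sum\gamma(x_k)}\Big|\le C\rho+o(1).$$

The constant $C$ depends only on $C_0$ and $s$.

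*Proof.* Regard $U_k=\sqrt n\,\partial_kF$ and $U_k'=\mathbb E[U_k\mid x_1,\dots,x_k]$ as random elements of $L^2(P)$ in the variable $x_k$. For $j\ne k$ we have $\partial_jU_k=n^{-1/2}\Theta(\cdot,x_j)$. Likewise $\partial_jU'_k$ is zero, or has this form with $\Theta$ replaced by a conditional expectation.

The mean of $U_k$ has squared norm at most $\operatorname{Var}F$, and its martingale increments are conditional expectations of the $\partial_jU_k$. Burkholder's inequality in Hilbert space gives $\mathbb E\|U_k\|_2^4\le C$. If $\mathbb E[F\mid x_1]=0$, the scalar inequality gives $\|U_k\|_{L^r}=O(1)$.

For $j\ne k$,
$$\langle U_k',U_k\rangle-\langle\mathbb E_jU'_k,\mathbb E_jU_k\rangle=\langle\partial_jU'_k,\mathbb E_jU_k\rangle+\langle\mathbb E_jU'_k,\partial_jU_k\rangle+\langle\partial_jU'_k,\partial_jU_k\rangle .$$
If $\phi$ does not depend on $x_j$, then $\mathbb E_j|\langle\partial_jU_k,\phi\rangle|^2\le n^{-1}\|\Theta\|_{op}^2\|\phi\|_2^2$. So the first two terms have second moment at most $C\rho^2/n$. The third has second moment at most $C/n^2$. Efron–Stein yields
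$$\operatorname{Var}\langle U'_k,U_k\rangle\le C(\rho^2+n^{-1}). \tag{7}$$
The case $k=n$ is (a).

For (b), let $\varphi(s)=\mathbb Ee^{isF+i\sum\gamma(x_j)}$ and $\chi=e^{i\gamma}-1$. Put $\Psi_k=\exp(is\mathbb E_kF+i\sum_{j\ne k}\gamma(x_j))$, which does not depend on $x_k$. Since $F=n^{-1/2}\sum_kU_k'$ and $\mathbb E_kU'_k=0$,
$$\varphi'(s)=\frac i{\sqrt n}\sum_k\mathbb E\Big[\Psi_kU'_k\big(e^{is\partial_kF+i\gamma(x_k)}-1\big)\Big].$$
The last factor equals $\chi(x_k)+is\partial_kF$, up to an error bounded by $C|\partial_kF|^{r/2}+C|\partial_kF||\chi(x_k)|$. This error is $o(n^{-1/2})$ in $L^2$, because $r>2$, $|\chi|\le2$ and $\|\chi\|_2\to0$.

The variable $\int U'_k\chi\,dP$ has mean zero. By Efron–Stein, its variance is at most $\rho^2\|\chi\|_2^2\le C_0\rho^2/n$. So the $\chi$ terms contribute $O(\rho)$.

For the remaining terms use (7), the identity $\sum_k\mathbb E\langle U'_k,U_k\rangle=n\operatorname{Var}F$, and $\mathbb E\Psi_k=\varphi(s)+O(n^{-1/2})$. We obtain
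$$\varphi'(s)=-s\operatorname{Var}(F)\,\varphi(s)+O(\rho)+o(1),$$
locally uniformly in $s$. Integrate. ∎

**Condition (G) implies normality.** This step does not use bounded variation. By passing to subsequences, assume that $\sigma\to\infty$ or that $\sigma$ is bounded. Put $Z_0=L-\mathbb EL-\sum g(x_i)$.

If $\sigma\to\infty$, then $Z_0/\sigma\to0$ in $L^2$ by (6), and Lyapunov's theorem applies to $\sum g(x_i)$.

If $\sigma$ is bounded, apply Lemma 4(b) with $F=Z_0$ and $\gamma=sg$. Lemma 3 gives $\rho\le\|h\|_{op}+o(1)\to0$. Together with Lyapunov's theorem, this shows that $\mathbb Ee^{is(L-\mathbb EL)}-e^{-s^2\sigma^2/2}\to0$.

**Proof of Theorem 1(a).** By eigenvalue interlacing, $|D_xL|$ is at most the total variation of $f$. So $g$ is uniformly bounded and $n\mathbb Eg^4\le C\sigma^2$. Also $\|h\|_{op}=O(1)$. Thus $\sigma\to\infty$ implies (G), and normality follows. ∎

**Proof of Theorem 1(b).** Suppose $L-\mathbb EL\Rightarrow W$. We pass to further subsequences freely.

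Let $\lambda_{k,n}$ be the eigenvalues of $h$ in order of decreasing modulus, padded with zeros, and let $e_{k,n}$ be orthonormal eigenfunctions. Assume $\lambda_{k,n}\to\lambda_k$, and let $m\le\infty$ be the number of nonzero $\lambda_k$. For each finite $k\le m$, the function $e_{k,n}=\lambda_{k,n}^{-1}he_{k,n}$ is centered and bounded, uniformly in large $n$. Put
$$\xi_{k,n}=n^{-1/2}\sum_ie_{k,n}(x_i),\qquad\alpha_{k,n}=\sqrt n\,\langle g,e_{k,n}\rangle .$$
We may assume that $\alpha_{k,n}\to\alpha_k$, and that the $\xi_{k,n}$ converge jointly with $L-\mathbb EL$ to i.i.d. standard normal variables $\xi_k$. The bounds on $\sigma$ and $\|h\|_2$ give $\sum(\alpha_k^2+\lambda_k^2)<\infty$.

For finite $\ell\le m$, define
$$g_\ell=g-n^{-1/2}\sum_{k\le\ell}\alpha_{k,n}e_{k,n},\qquad h_\ell=\sum_{k\le\ell}\lambda_{k,n}e_{k,n}\otimes e_{k,n},\qquad Z_\ell=Z_0-\frac1n\sum_{i<j}h_\ell(x_i,x_j).$$
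By the law of large numbers, jointly with the $\xi_{k,n}$,
$$Z_\ell+\sum_ig_\ell(x_i)\ \Rightarrow\ Y_\ell:=W-\sum_{k\le\ell}\Big(\alpha_k\xi_k+\frac{\lambda_k}2(\xi_k^2-1)\Big).$$

Lemma 4(b) applies to $Z_\ell$, whose kernel is $\Pi B_I\Pi-h_\ell$. By Lemma 3, $\rho\le|\lambda_{\ell+1}|+o(1)$. The constant $C_0$ can be chosen independently of $\ell$, because $\operatorname{Var}Z_\ell\le\sigma^2$ and $h_\ell(\cdot,x')$ is an orthogonal projection of $h(\cdot,x')$.

Fix a finitely supported vector $t$, take $\ell$ large enough to contain its support, and put $e=\sum t_ke_{k,n}$ and $\gamma=sg_\ell+e/\sqrt n$. The function $e$ is bounded, centered and orthogonal to $g_\ell$, and $\mathbb Eg_\ell^2=O(1/n)$. Taylor expansion therefore gives
$$\mathbb Ee^{i\gamma}=\mathbb Ee^{isg_\ell}-\frac{|t|^2}{2n}+O(n^{-3/2}).$$
We may assume that $\operatorname{Var}Z_\ell$ converges and that $\sum g_\ell(x_i)$ converges in law, for every $\ell$. Limits of row sums of an infinitesimal i.i.d. array are infinitely divisible. Hence there are infinitely divisible characteristic functions $\psi_\ell$ with
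$$\big|\mathbb Ee^{isY_\ell+i\sum t_k\xi_k}-\psi_\ell(s)e^{-|t|^2/2}\big|\le C|\lambda_{\ell+1}|.$$
Let $\ell\to m$. Then $Y_\ell$ converges in probability to some $Y$, and $\lambda_{\ell+1}\to0$. The case $t=0$ shows that $Y$ is infinitely divisible. General $t$ shows that it is independent of $(\xi_k)$. ∎

**Proof of Theorem 1(c).** Sufficiency was shown above. Suppose (G) fails. By (a), there is a subsequence along which $\sigma$ is bounded and $\|h\|_{op}+n\mathbb Eg^4$ stays away from zero. Refine it as in (b), and suppose that $W$ is Gaussian.

By Cramér's decomposition theorem, every independent summand of $W$ is Gaussian. This forces $\lambda_1=0$, so $\|h\|_{op}\to0$. Then the limit of $\sum g(x_i)$ is an independent summand of $W$, so it is Gaussian too.

Since $g$ and $n\mathbb Eg^2$ are bounded, all moments of $\sum g(x_i)$ converge. Its fourth cumulant $n\mathbb Eg^4+O(1/n)$ therefore tends to zero. This is a contradiction. ∎

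**Proof of Theorem 3.** Work along the subsequence just used.

If $\lambda_1\ne0$, take $dP'/dP=1+te_{1,n}/\sqrt n$. The likelihood ratio of the sample is $\exp(t\xi_{1,n}-t^2/2+o_P(1))$. Le Cam's lemmas give contiguity, and show that the limit under $P'$ is obtained by replacing $\xi_1$ with $\xi_1+t$. The variance changes by $(\alpha_1+t\lambda_1)^2-\alpha_1^2$, which is nonzero for suitable $t$.

If $\lambda_1=0$, then $n\mathbb Eg^4$ stays away from zero. So for some $\varepsilon>0$, along a further subsequence, $\mathcal A=\{|g|>\varepsilon\}$ satisfies $nP(\mathcal A)\to\nu\in(0,\infty)$. Take $dP'/dP=(1+1_{\mathcal A})/(1+P(\mathcal A))$. The likelihood ratio is $2^{N_{\mathcal A}}e^{-\nu}(1+o(1))$, where $N_{\mathcal A}=\sum1_{\mathcal A}(x_i)$ is asymptotically Poisson$(\nu)$. This gives contiguity.

By Lemma 4(b), $Z_0$ is asymptotically Gaussian and independent of $(\sum g(x_i),N_{\mathcal A})$, which we may assume converges in law. Under $P'$, therefore, $Z_0$ keeps its limit and stays asymptotically independent of $\sum g(x_i)$. That sum has bounded moments of all orders under both laws. Its variance increases by $n\mathbb E[g^21_{\mathcal A}]+o(1)\ge\nu\varepsilon^2+o(1)$.

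Finally, an estimator that is consistent under $P_n$ approaches the same target under $P'_n$, by contiguity. The two limit laws are not translates of each other, so it cannot also be consistent under $P_n'$. ∎

**Example.** Let $\gamma$ be standard Gaussian in $\mathbb R^n$, and let $x\in\mathbb R^{2n}$ equal $(\gamma,0)$ or $(0,\gamma)$ with equal probability. Take $f(\lambda)=\log(1+\lambda)-\log(1+\varepsilon\lambda)$.

By symmetry $g$ has mean zero on each block. Its variance on each block is $O(1/n)$, because that of $a_I(x,x)$ is. So $\sigma=O(1)$.

Let $e=\pm1$ be the block label. Since $a_I$ vanishes across blocks, Lemma 2(a) gives
$$\langle e,he\rangle=\mathbb E\,ns_I^{z=\varepsilon}-\mathbb E\,ns_I^{z=1}+o(1).$$
The first term is $O(\varepsilon^2)$. The second is bounded below, because for $z=1$ we have $b_I\ge\frac13$ and $\|G_I\|_{HS}^2\asymp n$ with high probability. So $\lambda_1\ne0$ for small $\varepsilon$, and the central limit theorem fails.

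## 4. Summing the jackknife expansion

**Proposition 5.** There are deterministic kernels $\mathcal H_t=\mathcal H_t(z,w)$, $0\le t\le1$, such that, uniformly in $t$,
$$\|\mathcal H_t\|_r\preceq1,\qquad\|\mathcal H_1-\mathcal H_t-(1-t)\mathcal H_1\mathcal H_t\|_{op}\ll1. \tag{8}$$
With $\mathcal C(z,w)=2\int_0^1t^2\operatorname{tr}\mathcal H_t^3\,dt$,
$$\sigma^2=J_1-J_2+\iint\mathcal C\,d\mu\,d\mu+o(1). \tag{9}$$
Moreover, the kernel $H_I(x,x')=n\,b_I^z(x)b_I^w(x)\,a_I^z(x,x')a_I^w(x,x')$ satisfies $\|H_I-\mathcal H_1\|_{op}\ll1$.

*Proof.* Let $N_m$ be the kernel of Lemma 3 for backgrounds of size $n-3$ that share exactly $m$ points. Put $\beta=(\mathbb Eb^z_I)(\mathbb Eb_I^w)$, acting by multiplication. Define $\mathcal H_{m/(n-3)}=\beta\,\mathbb EN_m$, and interpolate linearly. The $L^r$ bound and the last assertion follow from Lemma 3, (3) and (4).

*A Riccati equation.* Let $J,J'$ have size $n-4$ and share $m$ points. Adding the same new point to both produces $N_{m+1}$. Adding independent points produces $N_m$. Write $d_u=a^z_J-a^z_{J+u}$ and $d'_u=a^w_{J'}-a^w_{J'+u}$. Then, pointwise,
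$$\mathbb EN_{m+1}-\mathbb EN_m=n\,\mathbb E\Big[\int d_ud'_u\,P(du)-\int d_u\,P(du)\int d'_u\,P(du)\Big].$$
By (5), the product of integrals has $L^2$ norm $\preceq n^{-3}$. By (3), the first integral is the kernel of the operator $n^{-2}N\,b^z_Jb^w_{J'}\,N$, where $N$ is built from $J,J'$.

By Lemma 3, we may replace $b^z_Jb^w_{J'}$ with $\beta$ and $N$ with $\mathbb EN_m$. Multiplying on the left by $\beta$, we obtain, off the grid points,
$$\frac d{dt}\mathcal H_t=\mathcal H_t^2+\mathcal E_t,\qquad\epsilon:=\sup_t\|\mathcal E_t\|_{op}\ll1 .$$

Let $M=\sup_t\|\mathcal H_t\|_{op}\preceq1$. If $\epsilon(M+2)^2\ge1$, the operator in (8) has norm at most $\epsilon(M+2)^4\ll1$.

Otherwise fix $t$. For $s\ge t$ put $\Xi(s)=(1+(s-t)\mathcal H_s)^{-1}$ and $\mathcal Y(s)=\Xi(s)\mathcal H_s$. As long as the inverse exists,
$$\mathcal Y'=\Xi\,\mathcal E_s\,\Xi,\qquad\Xi=1-(s-t)\mathcal Y,\qquad\mathcal Y(t)=\mathcal H_t .$$
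While $\|\mathcal Y-\mathcal H_t\|_{op}\le1$, we have $\|\Xi\|_{op}\le M+2$, and so $\|\mathcal Y'\|_{op}\le\epsilon(M+2)^2<1$. By continuity, the inverse exists up to $s=1$, and $\|\mathcal Y(1)-\mathcal H_t\|_{op}\le\epsilon(M+2)^2$. Multiplying by $1+(1-t)\mathcal H_1$ proves (8).

*The variance.* Let $\omega_m=\mathbb E\,L(X)L(X')$, where $X,X'$ are samples of size $n$ sharing exactly $m$ points. Let $\nabla$ be the forward difference in $m$. By the Hoeffding decomposition,
$$\nabla^k\omega_m=\mathbb E\big[\partial_1\cdots\partial_kL(X)\cdot\partial_1\cdots\partial_kL(X')\big],$$
where the samples now share $x_1,\dots,x_k$ and $m$ further points. Summing by parts twice,
$$\sigma^2=\omega_n-\omega_0=n\nabla\omega_{n-1}-\tbinom n2\nabla^2\omega_{n-2}+\sum_{m=0}^{n-3}\tbinom{m+2}2\nabla^3\omega_m .$$
The first two terms are $J_1-J_2$.

We have $\partial_1\partial_2\partial_3L^z=\Pi^{\otimes3}T_I^z$. By Lemma 2(b), this differs from $2c_I^z$ by $\ll n^{-3/2}$ in $L^2$. Also,
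$$n^3\int c^z_Ic^w_{I'}\,dP^{\otimes3}=\operatorname{tr}\big(b_I^zb^w_{I'}N_m\big)^3 .$$
Now use Lemma 3 and the inequality
$$|\operatorname{tr}U^3-\operatorname{tr}U'^3|\le3\|U-U'\|_{op}\max(\|U\|_{HS},\|U'\|_{HS})^2. \tag{10}$$
They give, uniformly in $m$,
$$n^3\nabla^3\omega_m=4\iint\operatorname{tr}\mathcal H_{m/(n-3)}^3\,d\mu\,d\mu+o(1).$$
By (10) and the Riccati equation, $\operatorname{tr}\mathcal H_t^3$ has Lipschitz constant $\preceq1$ in $t$. Passing from the sum to the integral proves (9). ∎

## 5. Proof of Theorem 2

Normality was proved in Section 3. It remains to estimate the three terms of (9).

For a kernel $A_I(x,x')$, let $A^\circ$ be the $n\times n$ matrix with zero diagonal and
$$A^\circ_{ij}=n^{-1}A_{X-x_i-x_j}(x_i,x_j).$$
Call $A$ *regular* if $\|A_I\|_r\preceq1$ and $\sup_u\|A_{I+u}-A_I\|_2\ll1$. Then $\mathbb E\|A^\circ\|_{HS}^2\preceq1$. The kernels $B$, $H$ and $\mathcal H_t$ are regular; for $H$, argue as in Lemma 2(a). Operator products of deterministic regular kernels are regular, since $\|AA'\|_r\le\|A\|_r\|A'\|_r$.

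Call $U$ *negligible* if $\mathbb E\min(1,|U|)\le C\kappa^Cn^{-\delta}$ for some $\delta>0$. By Markov's inequality, this property survives multiplication by any $U'$ with $\mathbb E|U'|^s\preceq1$ for some $s>0$.

**Lemma 6.**

(a) If $A$ is regular and $\|A_I\|_{op}\ll1$, then $\|A^\circ\|_{op}$ is negligible.

(b) If $A,A'$ are deterministic and regular, then $\|A^\circ A'^\circ-(AA')^\circ\|_{HS}$ and $\operatorname{tr}(A^\circ)^3-\operatorname{tr}A^3$ are negligible.

*Proof.* Project the values of each kernel onto the disc of radius $M=n^{\delta'}$, with $\delta'>0$ small. This map is 1-Lipschitz and changes the kernel by $\preceq M^{1-r/2}$ in $L^2$. It therefore preserves the hypotheses and changes the quantities in question negligibly. So assume the kernels are bounded by $M$.

(a) Expand $\mathbb E\operatorname{tr}(A^\circ A^{\circ*})^2$. Terms with a repeated index contribute $O(M^4/n)$. In each other term, replace all four backgrounds by $X$ minus the four points. The total cost is at most $C\kappa^CM^3n^{-\delta}$, where $\delta$ does not depend on $\delta'$. What remains is at most
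$$\mathbb E\|A_I\|_{S_4}^4\le\mathbb E\|A_I\|_{op}^2\|A_I\|_2^2\ll1 .$$

(b) The off-diagonal entries of $n(A^\circ A'^\circ-(AA')^\circ)$ have second moment $O(M^4/n)$, and the diagonal entries are $O(M^2)$. Up to a factor $1+O(1/n)$, the trace $\operatorname{tr}(A^\circ)^3$ is a U-statistic with mean $\operatorname{tr}A^3$ and variance $O(M^6/n)$. ∎

**The determinant term.** By the Schur complement formula, the $\{i,j\}$ block of $R^z$ is the inverse of $1+(a_I(x_k,x_l))_{k,l\in\{i,j\}}$, where $I=X-x_i-x_j$. Hence $R^z_{ij}/R^z_{jj}=-b_I(x_i)a_I(x_i,x_j)$, and $\hat H=H^\circ$ exactly.

Put $s=1-t$ and $E_t=\hat H-\mathcal H_t^\circ-s\hat H\mathcal H_t^\circ$. By Proposition 5 and Lemma 6, $\|E_t\|_{op}$ is negligible. We have
$$(1+s\hat H)(1-s\mathcal H_t^\circ)=1+sE_t .$$
So when $\|E_t\|_{op}\le\frac12$, the matrix $1+s\hat H$ has an inverse of norm at most $2(1+\|\mathcal H^\circ_t\|_{op})$, and
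$$(1+s\hat H)^{-1}\hat H-\mathcal H_t^\circ=(1+s\hat H)^{-1}E_t .$$
Let $\hat\tau_t$ be the trace in the definition of $\hat C$, and let $\tau_t=\operatorname{tr}\mathcal H_t^3$. By (10) and Lemma 6(b), $\hat\tau_t-\tau_t$ is negligible, with constants uniform in $t$. Moreover,
$$|[\hat\tau_t]_n-\tau_t|\le2\log n\cdot\min(1,|\hat\tau_t-\tau_t|)+|\tau_t|^2/\log n .$$
Therefore
$$\mathbb E|\hat C(z,w)-\mathcal C(z,w)|\le C\kappa^C/\log n, \tag{11}$$
and this can be integrated against $|\mu|\otimes|\mu|$.

For the two jackknife terms we need a law of large numbers.

**Lemma 7.** Fix $k$. Suppose the variables $F_I(x_1,\dots,x_k)$ are uniformly integrable, and that $F_{I+u}-F_I\to0$ in probability, where all points are independent with law $P$. Then the average of $F_{X-\mathbf x}(\mathbf x)$ over $k$-tuples $\mathbf x$ of sample points with distinct indices equals $\int F_X\,dP^{\otimes k}+o_{L^1}(1)$.

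*Proof.* By truncation assume that $F$ is bounded. Changing the background by finitely many points then costs $o(1)$ in $L^1$. So we may subtract $\int F_I\,dP^{\otimes k}$ from $F_I$, and must show that the average tends to zero.

In its second moment, overlapping tuples contribute $O(1/n)$. For disjoint tuples, replace both backgrounds by $X$ minus both tuples. The two factors are then conditionally independent and centered. ∎

**The term $\hat J_2$.** We have $(\Delta_{ij})=B^\circ$, so
$$2\hat J_2=\|B^\circ\|_{HS}^2-\tfrac2n|B^\circ\mathbf 1|^2+\big(\tfrac1n\mathbf 1^\top B^\circ\mathbf 1\big)^2 .$$
Discard repeated indices and align the backgrounds using Lemma 2(a). Then apply Lemma 7 to
$$B_I(x_1,x_2)^2,\qquad B_I(x_1,x_2)B_I(x_1,x_3),\qquad B_I(x_1,x_2)B_I(x_3,x_4).$$
These are uniformly integrable because $r>2$. We get $2\hat J_2=\|\Pi B_X\Pi\|_2^2+o_{L^1}(1)$. The main term has mean $2J_2+o(1)$.

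Its variance tends to zero. Indeed, $B_{I+u}-B_I=nT_I(\cdot,\cdot,u)$, so adding $u$ changes $\|\Pi B_I\Pi\|_2^2$ by
$$2n\langle\Pi B_I\Pi,\,T_I(\cdot,\cdot,u)\rangle+\|\Pi(B_{I+u}-B_I)\Pi\|_2^2 .$$
The second moments in $u$ of these two terms are at most
$$4n^2\|T_I\|_{op}^2\|B_I\|_2^2\qquad\text{and}\qquad n^2\|T_I\|_2^2\,\sup_u\|B_{I+u}-B_I\|_2^2 .$$
Both are $\ll n^{-1}$ by Lemma 2, and Efron–Stein applies. Hence $\mathbb E|\hat J_2-J_2|\to0$.

**The term $\hat J_1$.** This is the only term that needs (G). Let $\nu(I)=\int D_xL(I)P(dx)$. Then $\Delta_i=\partial_iL+\nu(X-x_i)$, and (4) gives $\nu(X)-\nu(X-x_i)\preceq n^{-1}$. Also, by (6),
$$\mathbb E\Big(\sum_i\partial_iL\Big)^2=\sum_jj^2\sigma_j^2=O(1+\sigma^2).$$
So the vectors $(\Delta_i-\bar\Delta)_i$ and $(\partial_iL)_i$ are at mean squared distance $O((1+\sigma^2)/n)$. We may therefore replace $\hat J_1$ by $\sum(\partial_iL)^2$. By (G),
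$$\mathbb E\Big|\sum_i g(x_i)^2-n\mathbb Eg^2\Big|\le(n\mathbb Eg^4)^{1/2}=o(1+\sigma^2). \tag{12}$$

If $\sigma\to\infty$, this gives $\mathbb E|\hat J_1-J_1|=o(\sigma^2)$, because $\mathbb E\sum(\partial_iL-g(x_i))^2=O(1)$.

If $\sigma$ is bounded, let $U_I$ be the function $x\mapsto\sqrt n\,(D_xL(I)-\nu(I))$. By (4), $\|U_{I+u}-U_I\|_r\preceq n^{-1/2}$. By Lemma 4(b) applied to $Z_0$, the variable $U_I-\sqrt n\,g$ is bounded in $L^r$. Therefore
$$U_I^2-ng^2=(U_I-\sqrt n\,g)(U_I+\sqrt n\,g)$$
is uniformly integrable. Lemma 7 and (12) give $\sum(\partial_iL)^2=\|U_X\|_2^2+o_{L^1}(1)$.

Up to $o_{L^1}(1)$, we have $\|U_X\|_2^2=n\mathbb E_1(\partial_1L)^2$. This has mean $J_1$. Its variance tends to zero by Lemma 4(a), since $\rho\le\|h\|_{op}+o(1)\to0$.

Combining the three estimates with (9) proves Theorem 2. ∎

## 6. Proof of Theorem 4

### Part (a)

By Lemma 1, we may work on the event $\Lambda_I\le C$, where $\|\tilde G_I\|\le C\kappa$ for all $z$. For $\|M\|\le1$, the variable $Q(M)/n$ is bounded in $L^r$. So (Q1) gives $\sup_{\|M\|\le1}\|Q(M)\|_2=o(n)$.

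Fix $z$. It follows that $b_I$ is within $o(1)$ of a constant in every $L^s$ with $s<\infty$. For centered unit functions $\phi,\chi\in L^2(P)$,
$$\iint\phi(x)\,na_I(x,x')^2\chi(x')\,dP^{\otimes2}=\frac1n\int\phi\,Q(M)\,dP,\qquad M=\tilde G_I\Big(\int\chi\,yy^\top dP\Big)\tilde G_I .$$
This is $o(1)$ uniformly in $\phi,\chi$, since $\|M\|\le C\kappa^2$. Lemma 2(a) and dominated convergence in $z$ now give $\|h\|_{op}\to0$.

Next, $|\partial_1L|\le\zeta(x_1)+\int\zeta\,dP$, where
$$\zeta=n^{-1}\int\kappa\,|Q(\tilde G_I^z)|\,d|\mu|,\qquad I=X-x_1 .$$
We have $\int\zeta\,dP=o(1)$. By (Q1), $|y|^2\le Cn$ outside an event of probability $o(1/n)$. When $|y|^2\le Cn$,
$$\zeta\le\varepsilon\int\kappa^2\,d|\mu|+C\int\kappa^2\,1\{|Q(\tilde G_I^z)|>\varepsilon\kappa n\}\,d|\mu| .$$
The last integral has expectation $o(1/n)$, by (Q1). Also $\|\partial_1L-g(x_1)\|_{L^r}=O(n^{-1/2})$ by Lemma 4(b), and $r>2$. Markov's inequality gives
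$$nP(|g|>\varepsilon)\to0\quad\text{for every }\varepsilon>0. \tag{13}$$
If $f$ has bounded variation, then $g$ is bounded, so $n\mathbb Eg^4\le\varepsilon^2\sigma^2+o(1)$ for every $\varepsilon$. Hence (G) holds. ∎

### Part (b)

By (Q2), $\mathbb E|\partial_1L^z|^2\le C\kappa^C/n$, so $\sigma=O(1)$. For any admissible $f$ we have $|g(x)|\le C\log(2+|x|^2/n)$. By (Q2), for large $M$,
$$n\mathbb E\big[g^4;\,|x|^2>Mn\big]\le C(\log M)^4/M^2 .$$
With (13), this gives $n\mathbb Eg^4\to0$. The bound on $h$ did not use bounded variation, so (G) holds.

It remains to identify the bias. Put
$$\theta(z)=p\int\log(1+z\lambda)\,dF_n,\qquad d(z)=\mathbb EL^z-\theta(z),\qquad V(z)=\mathbb E(L^z-\mathbb EL^z)^2 .$$
Let $\underline F_n=(1-p/n)\delta_0+(p/n)F_n$ and $\beta_k=\int(1+z\lambda)^{-k}d\underline F_n$. If $\varsigma_j$ are the eigenvalues of $\Sigma$, the Marchenko–Pastur equation [21] reads
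$$n(1-\beta_1)=\sum_j\pi_j,\qquad\pi_j=\frac{z\beta_1\varsigma_j}{1+z\beta_1\varsigma_j}.$$
Put $\tau=n^{-1}\sum\pi_j^2$. Then $|\tau|<1$. For $z>0$ this is clear. For nonreal $z$, divide the equation by $z\beta_1$ and take imaginary parts.

Differentiating the equation and using $\beta_2=(z\beta_1)'$ gives $\beta_2/\beta_1^2=1/(1-\tau)$. This has real part greater than $\frac12$, so $\psi(z)=\log(\beta_2/\beta_1^2)$ is analytic on $\Omega$. We claim that
$$d(z)-\tfrac12\big(\psi(z)-V(z)\big)\to0\quad\text{for every }z\in\Omega. \tag{14}$$

**Step 1: $z>0$.** The expected characteristic polynomial of $S$ depends only on $\Sigma$, a fact also used in [22]. Explicitly, the Cauchy–Binet formula gives
$$\mathbb E\det(1+zS)=n!\,[t^n]\,e^t\det(1+zt\Sigma/n)=\frac{n!\,e^{n\beta_1}}{(n\beta_1)^n}\det(1+z\beta_1\Sigma)\;\mathbb P(\mathcal N=n).$$
Here $[t^n]$ extracts a coefficient, and $\mathcal N$ is a sum of independent Poisson$(n\beta_1)$ and Bernoulli$(\pi_j)$ variables. Its mean is $n$, and its variance is $n(1-\tau)\ge n\beta_1\asymp n$.

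The local central limit theorem and Stirling's formula give
$$\log\mathbb Ee^{L^z}=n(\beta_1-1-\log\beta_1)+\log\det(1+z\beta_1\Sigma)+\tfrac12\psi(z)+o(1).$$
The first two terms sum to $\theta(z)$. Indeed, their sum is stationary in $\beta_1$, so its derivative is $n(1-\beta_1)/z=\theta'(z)$, and both vanish as $z\downarrow0$.

Next put $a=a_{X-x_k}(x_k,x_k)\ge0$, and let $v\le C/n$ be its variance in $x_k$. Since $\mathbb E_k\log(1+a)\ge\log(1+\mathbb E_ka)-v/2$,
$$\mathbb E_ke^{2\partial_kL^z}\le(1+v)e^{v}\le e^{C/n}.$$
By Jensen's inequality, the same conditional bound holds for the martingale increments of $L^z$. Hence $\mathbb Ee^{2(L^z-\mathbb EL^z)}\le C$. With asymptotic normality, this gives $\log\mathbb Ee^{L^z}=\mathbb EL^z+V(z)/2+o(1)$. This proves (14) for $z>0$.

**Step 2: $|d(z)|\le C\kappa^C$ on $\Omega$.** Let $G=z(1+zS')^{-1}$ for a fixed $S'\ge0$. If $x$ satisfies (Q2) and has second moment matrix $\Sigma'$, then Taylor's formula on $\mathcal S_z$ gives
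$$\mathbb E\log(1+x^\top Gx/n)=\log(1+\operatorname{tr}(\Sigma'G)/n)+O(\kappa^C/n). \tag{15}$$
So replacing the observations one at a time by $N(0,\Sigma)$ vectors changes $\mathbb EL^z$ by $O(\kappa^C)$.

Let $\ell_k$ be the value of $\mathbb EL^z$ for $kn$ Gaussian observations whose covariance is the direct sum of $k$ copies of $\Sigma$, with normalization $kn$. By the Marchenko–Pastur theorem [21] and the fixed first moment of the expected spectral measure, $\ell_k/k\to\theta(z)$ as $k\to\infty$. It suffices to prove $|\ell_{2k}-2\ell_k|\le C\kappa^C$ and sum over dyadic $k$. The bounds on $\|\Sigma\|$ and $\operatorname{tr}\Sigma/n$ are the same for every $k$, so take $k=1$.

We interpolate, in the manner of Guerra and Toninelli [23]. Let $\gamma,\gamma'$ be independent $N(0,\Sigma)$ vectors. With normalization $n$, both $\ell_2$ and $2\ell_1$ arise from $n$ independent pairs of vectors in $\mathbb R^{2p}$:

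- for $\ell_2$, a pair consists of two independent copies of $(\gamma,\gamma')/\sqrt2$;
- for $2\ell_1$, it consists of $(\gamma,0)$ and $(0,\gamma')$.

Swap the pairs one at a time. Let $G$ be built from all pairs but the current one, and put $t_1=\operatorname{tr}((\Sigma\oplus0)G)/n$ and $t_2=\operatorname{tr}((0\oplus\Sigma)G)/n$. Adding a vector changes each $t_i$ by $O(\kappa/n)$, so $\operatorname{Var}t_i=O(\kappa^2/n)$. By symmetry $\mathbb Et_1=\mathbb Et_2$. By (15), one swap costs
$$\mathbb E\Big[2\log\Big(1+\frac{t_1+t_2}2\Big)-\log(1+t_1)-\log(1+t_2)\Big]+O(\kappa^C/n).$$
The bracket is $O(\kappa^2|t_1-t_2|^2)$, so the cost is $O(\kappa^C/n)$. Summing over the $n$ swaps proves the bound.

**Step 3: conclusion.** The cone inequality and Jensen's inequality give
$$|\beta_1|\ge\kappa^{-1}(1+\operatorname{tr}\Sigma/n)^{-1},\qquad|\beta_2|\le\kappa^2 .$$
So all three functions in (14) are analytic and bounded by $C\kappa^C$. Vitali's theorem extends (14) from $z>0$ to $\Omega$.

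Theorem 2, applied to the real and imaginary parts of $\log(1+z\lambda)$ and to their sum, gives $\mathbb E|\hat V(z)-V(z)|\to0$. Also $\mathbb E|\hat V(z)|\le C\kappa^C$. This follows from (4), (11), the bound on $\partial_1L^z$, and the decomposition of $\Delta_i$ in Section 5.

By Step 2 and the variance bound, $(L^z-\theta(z))/n\to0$ in $L^2$, locally uniformly in $z$. Cauchy's formula for derivatives then gives $n^{-1}\operatorname{tr}(R^z)^k-\beta_k\to0$ in probability for $k=1,2$. Hence $\hat\psi(z)-\psi(z)\to0$ in probability. The empirical versions of the bounds on $\beta_1,\beta_2$ give
$$|\hat\psi(z)|\le C+C\log\big(\kappa(1+\operatorname{tr}S/n)\big),$$
so this convergence also holds in $L^1$.

Finally, $\mathbb EL-p\int f\,dF_n=\int d(z)\,\mu(dz)$. Dominated convergence in $z$ completes the proof. ∎

## References

1. Z. Bai and J. Silverstein, *Ann. Probab.* 32 (2004), 553–605.
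2. G. Pan and W. Zhou, *Ann. Appl. Probab.* 18 (2008).
3. J. Najim and J. Yao, *Ann. Appl. Probab.* 26 (2016).
4. J. Hu, W. Li, Z. Liu and W. Zhou, *Ann. Statist.* 47 (2019), 527–555.
5. W. Li and J. Yao, *J. R. Stat. Soc. B* 80 (2018).
6. O. Guédon, A. Lytova, A. Pajor and L. Pastur, arXiv:1310.2506.
7. Y. Yin and W. Zhou, *The geometry of spectral fluctuations*, arXiv:2605.11372.
8. N. El Karoui and E. Purdom, arXiv:1608.00948.
9. M. Lopes, A. Blandino and A. Aue, *Biometrika* 106 (2019).
10. S. Wang and M. Lopes, *A bootstrap method for spectral statistics in high-dimensional elliptical models*, arXiv:2209.03556.
11. H. Dette and A. Rohde, arXiv:2406.16849.
12. B. Efron and C. Stein, *Ann. Statist.* 9 (1981).
13. C. Houdré, *Statist. Probab. Lett.* 35 (1997).
14. E. Mammen, *Probab. Theory Related Fields* 93 (1992).
15. Z. Bai and W. Zhou, *Statist. Sinica* 18 (2008), 425–442.
16. O. Guédon and E. Milman, *Geom. Funct. Anal.* 21 (2011).
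17. V. Koltchinskii and S. Mendelson, *Int. Math. Res. Not.* (2015).
18. K. Ball, E. Carlen and E. Lieb, *Invent. Math.* 115 (1994).
19. G. Pisier, *Israel J. Math.* 20 (1975).
20. S. Chatterjee, *Probab. Theory Related Fields* 143 (2009).
21. J. Silverstein, *J. Multivariate Anal.* 55 (1995), 331–339.
22. A. Marcus, D. Spielman and N. Srivastava, *Interlacing families II*, *Ann. of Math.* 182 (2015).
23. F. Guerra and F. Toninelli, *Comm. Math. Phys.* 230 (2002).
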